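# A log quantile density transformation for multivariate densities, with application to outlier detection and robust distribution-to-distribution regression

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The log quantile density (LQD) transformation turns a univariate density into an unconstrained function that ignores horizontal shifts. Methods for outlier detection and regression built on it have been confined to one dimension. This study constructs the transformation in every dimension. It consists of the log Jacobian of the optimal transport map from the unit ball and one piece of boundary information. We determine its range and show that it is stable in both directions. The main result is that optimal transport maps between densities bounded above and below on convex bodies are Lipschitz in $L^1$ with respect to total variation. Neither continuity of the densities nor smoothness of the bodies is assumed. It follows that the inverse transformation is Lipschitz into the 1-Wasserstein distance, and that the $L^1$ distance between transforms is equivalent to total variation when one density is log-Lipschitz. For smooth densities with varying supports, the transformation is a bijection onto a linear space and is bi-Lipschitz for the 2-Wasserstein distance on bounded sets. As applications, we obtain a shape outlier detector with two-sided guarantees under any outlier fraction below one half, and a distributional regression estimator that is minimax optimal under adversarial contamination.

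## 1. Introduction

Distributional data analysis treats each observation as a probability density. Densities do not form a linear space, so a common strategy is to transform them into unconstrained functions, apply functional data methods, and transform back. The best-known example is the LQD transformation of Petersen and Müller (2016), the logarithm of the derivative of the quantile function. Its values are unconstrained, it can be inverted once the location is recorded (Kokoszka et al., 2019), and it is unchanged by translation. Chen et al. (2019) based a distribution-to-distribution regression on it. Lei et al. (2021) used the translation invariance to expose shape outliers and to make that regression robust. They left multivariate densities as an open problem, because their methods need a quantile function. The same obstacle is noted by Petersen et al. (2022) and Park and Gaynanova (2026).

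Existing multivariate representations each give up part of what the LQD transformation offers. The centered log-ratio transformation (see Czolková et al., 2026) needs a common support and does not separate position from shape. Optimal transport maps serve as multivariate quantile functions (Wang et al., 2013; Chernozhukov et al., 2017), but they are confined to a cone. Sliced representations (Chen and Müller, 2023) are also constrained. Triangular maps have unconstrained parametrizations (Baptista et al., 2024), which depend on the choice and order of the axes. Other methods assume Gaussian laws or Gaussian copulas (Okano and Imaizumi, 2024; Park and Gaynanova, 2026), or estimate a robust center directly (Cardoso-Perelló and González-Sanz, 2026).

A transformation is useful only if errors do not grow when one passes through it. Here this is a question about the stability of optimal transport maps. For arbitrary targets, the known estimates are of Hölder type in a Wasserstein distance (Berman, 2021; Delalande and Mérigot, 2023), and the sharp exponent for a uniform source on a convex body is $1/3$ (OpenAI, 2026; see also Letrouit and Manole, 2026). Lipschitz estimates are known when the map is regular (Manole et al., 2024). Closest to our setting, Caja-Lopez et al. (2026) prove Lipschitz estimates for nondegenerate densities. These control the maps when the densities are regular, and the potentials, in terms of $L^2$ distances, when continuity is dropped. We know of no earlier Lipschitz estimate for the maps in terms of total variation without such regularity.

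This study makes four contributions:

1. A multivariate LQD transformation with an explicit range (Theorem 1).
2. Lipschitz stability of optimal transport maps in total variation (Theorem 2), and two-sided stability of the transformation (Theorem 3).
3. A translation-invariant outlier score that measures shape deviation in total variation (Theorem 4).
4. Minimax robust regression with multivariate density responses (Theorem 5).

Theorem 1 rests on classical Monge–Ampère theory. The main new analysis is Theorem 2.

Section 2 presents the transformation and the detector, and Section 3 treats regression. Section 4 gives examples and Section 5 concludes. The proofs are in the appendices.

## 2. Outlier detection for multivariate densities

### *2.1. The multivariate LQD transformation*

Let $d\ge2$, let $B$ be the open unit ball of $\mathbb R^d$, and let $\lambda$ be the uniform law on $B$. We write $|E|$ for volume and $W_p$ for the $p$-Wasserstein distance. A *convex body* is a nonempty bounded open convex set. The *Brenier map* between two densities is the unique gradient of a convex function that pushes the first to the second.

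For a density $f$, let $Q_f=\nabla u_f$ be the Brenier map from $\lambda$ to $f$. Define
$$
\psi_f=-\log\big(|B|\,f\circ Q_f\big)=\log\det D^2u_f\qquad\text{a.e. on }B. \tag{1}
$$
For $d=1$ this is the LQD transformation, up to normalization. For $d\ge2$ it does not determine $f$ even up to translation, since all uniform laws on convex bodies of volume $|B|$ have $\psi_f=0$. The missing information lies on the boundary and can be supplied in two ways.

*(1) By the support.* Let $\mathcal D(M,R)$ consist of the densities $f$ for which there is a convex body $K_f\subset RB$ with $M^{-1}\le f\le M$ on $K_f$ and $f=0$ elsewhere. Let $\mathcal D$ be the union of these classes. We record the pair $(\psi_f,K_f)$.

*(2) By the boundary values of the potential.* The Monge–Ampère measure of a convex function $u$ is $\mathrm{MA}(u)(E)=|\partial u(E)|$. Let $\mathcal G$ consist of the densities for which $u_f$ is continuous on $\bar B$ and $\mathrm{MA}(u_f)$ is absolutely continuous. We record
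$$
\Lambda f=(\psi_f,g_f),\qquad g_f=u_f|_{\partial B}.
$$
The additive constant is chosen so that $g_f$ has mean zero, and a subscript $\circ$ denotes mean-zero functions.

Fix $\gamma\in(0,1)$ and put $\mathcal X=C^{1,\gamma}(\bar B)\times C^{3,\gamma}_\circ(\partial B)$. Let $\mathcal P$ consist of the densities with $u_f\in C^{3,\gamma}(\bar B)$ and $D^2u_f>0$ on $\bar B$.

**Theorem 1.**

*(a) The map $f\mapsto(\psi_f,K_f)$ is a bijection from $\mathcal D$ onto the pairs $(\psi,K)$ with $\psi\in L^\infty(B)$, $K$ a convex body and $\int_Be^\psi=|K|$. The inverse is $f=|B|^{-1}e^{-\psi\circ Q^{-1}}$ on $K$, where $Q$ is the Brenier map from $e^\psi/|K|$ to the uniform law on $K$.*

*(b) The map $\Lambda$ is injective on $\mathcal G$, and its range contains the linear space $L^\infty(B)\times C_\circ(\partial B)$. There the inverse is $\nabla u_\#\lambda$, where $u$ is the convex solution of*
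$$
\mathrm{MA}(u)=e^\psi\,dx\ \text{ in }B,\qquad u=g\ \text{ on }\partial B. \tag{2}
$$
*The class $\mathcal G$ contains every density that is positive a.e. on a convex set, vanishes elsewhere, and has a finite moment of some order $p>d$.*

*(c) The map $\Lambda$ is a bijection from $\mathcal P$ onto $\mathcal X$. The class $\mathcal P$ contains every density that is smooth and positive on the closure of a smooth uniformly convex body and vanishes elsewhere.*

For a common support $K$, part (a) identifies the densities on $K$ with bounded logarithm with the whole space $L^\infty(B)/\mathbb R$. For varying supports, part (c) makes every element of the Hilbert space $H^s(B)\times H^{s+3/2}_\circ(\partial B)\subset\mathcal X$, $s>d/2+1+\gamma$, the transform of exactly one density.

**Remark 1.** Translating $f$ by $y$ leaves $\psi_f$ unchanged and adds $x\cdot y$ to $g_f$. Dilating by $s$ gives $(\psi_f+d\log s,\,sg_f)$. An orthogonal map $O$ composes both coordinates with $O^{-1}$. The mean $|B|^{-1}\int_{\partial B}g_f(x)\,x\,dS$ is linear in $\Lambda f$, so position is carried entirely by the first spherical harmonics of $g_f$.

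**Remark 2.** When $K_f=B$, the measure $e^{\psi_f}\lambda$ is the conjugate of $f$ in the sense of Sturm (2009), who studied conjugation as a continuous involution on the measures of a fixed compact space.

### *2.2. Stability of the transformation*

**Theorem 2.** *Let $\rho_0,\rho_1,f_0,f_1\in\mathcal D(M,R)$, where $\rho_0$ and $\rho_1$ have the same support $\Omega$. Let $T_i$ be the Brenier map from $\rho_i$ to $f_i$. Then*
$$
\|T_0-T_1\|_{L^1(\Omega)}\le C(d,M,R)\,\big(\|\rho_0-\rho_1\|_{L^1}+\|f_0-f_1\|_{L^1}\big).
$$

The two targets may have different supports. The maps are in general only Hölder continuous, so the linearized Monge–Ampère equation is not uniformly elliptic. The proof works instead with the level sets of the difference of the two potentials. It bounds the mass that crosses each level set, converts this into a gradient bound between any two levels, and sums over levels with a trace inequality.

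For $f,\tilde f\in\mathcal D$, define
$$
D(f,\tilde f)=\|\psi_f-\psi_{\tilde f}\|_{L^1(B)}+|K_f\triangle K_{\tilde f}|.
$$
Let $\mathcal X_r$ be the closed ball of radius $r$ in $\mathcal X$. Let $\mathcal H=H^{-1}(B)\times H^{1/2}_\circ(\partial B)$ have the Hilbert norm
$$
\|(\psi,g)\|_{\mathcal H}^2=\|\psi\|_{H^{-1}}^2+\|\nabla \bar g\|_{L^2(B)}^2,
$$
where $\bar g$ is the harmonic extension of $g$.

**Theorem 3.**

*(a) For $f,\tilde f\in\mathcal D(M,R)$, we have $W_1(f,\tilde f)\le C\,D(f,\tilde f)$ with $C=C(d,M,R)$.*

*(b) If in addition $\log f$ is $L$-Lipschitz on $K_f$, then with $C=C(d,M,R,L)$,*
$$
C^{-1}\|f-\tilde f\|_{L^1}\le D(f,\tilde f)\le C\|f-\tilde f\|_{L^1}.
$$

*(c) For $f,\tilde f\in\Lambda^{-1}(\mathcal X_r)$, with $C=C(d,\gamma,r)$,*
$$
C^{-1}W_2(f,\tilde f)\le\|\Lambda f-\Lambda\tilde f\|_{\mathcal H}\le C\,W_2(f,\tilde f).
$$

Part (b) asks for regularity of only one of the two densities. The other may be an outlier or a rough estimate.

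### *2.3. Detection of shape outliers*

One of the detectors of Lei et al. (2021) scores each transformed curve by its $L^1$ distance to the cross-sectional median. This rule now makes sense in any dimension. For $f\in\mathcal D$, let $c_f$ be the centroid of $K_f$ and set
$$
Y_f=\big(\psi_f,\ \mathbf 1_{K_f-c_f}\big)\in L^1(B)\times L^1(\mathbb R^d).
$$
This feature is translation invariant. For $f\notin\mathcal D$ set $Y_f=0$. Given densities $f_1,\dots,f_n$, let $Y_{\rm med}$ be the pointwise median of the $Y_{f_i}$, and define the scores
$$
s_i=\|Y_{f_i}-Y_{\rm med}\|_{L^1}.
$$

Let $f_0\in\mathcal D(M,R)$ be an unknown template whose logarithm is $L$-Lipschitz on its support. Call a density *admissible* if it is a translate of a member of $\mathcal D(M,R)$. Its shape deviation is
$$
t(f)=\inf_{y\in\mathbb R^d}\|f(\cdot+y)-f_0\|_{L^1}.
$$

**Theorem 4.** *Let $0\le\varepsilon<1/2$, and let $I$ be a set of at least $(1-\varepsilon)n$ indices whose densities are admissible. The other densities are arbitrary. Put*
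$$
\eta=\frac1{(1-2\varepsilon)n}\sum_{j\in I}t(f_j).
$$
*There is $C=C(d,M,R,L)$ such that every admissible $f_i$ satisfies*
$$
C^{-1}t(f_i)-C\eta\le s_i\le C\,t(f_i)+C\eta.
$$

Suppose that $t(f_j)\le t_0$ on $I$. Then the rule $s_i>2Ct_0/(1-2\varepsilon)$ flags no member of $I$, and it flags every admissible density with $t(f_i)>3C^2t_0/(1-2\varepsilon)$. Thus no admissible shape outlier of this size can be masked, however widely the positions vary. A density that is not admissible can be recognized from its values and its support.

## 3. Application to robust distributional regression

### *3.1. The model*

We consider two settings. Each has a closed bounded convex subset $\mathcal C$ of a Hilbert space, an injective map $\Gamma$ from $\mathcal C$ to densities, and a distance $W$.

**(I) Common support, no smoothness.** Fix a convex body $K$, such as a cube. Let $\mathcal C=\{z\in L^2_\circ(B):|z|\le r\}$. Let $\Gamma z$ be the density on $K$ whose transform (1) is $z$ plus a constant, and let $W=W_1$.

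**(II) Varying support.** Let $\mathcal C=\mathcal X_r\subset\mathcal H$, $\Gamma=\Lambda^{-1}$ and $W=W_2$.

In both settings Theorem 3 gives
$$
W(\Gamma z,\Gamma z')\le C\|z-z'\|,\qquad z,z'\in\mathcal C. \tag{3}
$$

Let $(X_i,f_i)$, $i\le n$, be i.i.d. with $f_i=\Gamma Z_i$ and $Z_i\in\mathcal C$. The predictor may be any random object, in particular a multivariate density. Let $\phi$ be the feature map of a kernel on the predictors, with values in a separable Hilbert space and $\|\phi\|\le1$. As in the regression of Chen et al. (2019), we assume a kernel model for the transformed response:
$$
\mathbb E[Z\mid X]=\Theta\phi(X),\qquad\|\Theta\|_{\rm HS}\le\varrho.
$$
The target is $f_*(x)=\Gamma(\Theta\phi(x))$. After seeing the sample, an adversary replaces at most $\varepsilon n$ pairs by arbitrary pairs. This covers shift outliers, shape outliers and abnormal associations.

### *3.2. Robust estimator*

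Give weight zero to every observed pair whose response lies outside $\Gamma(\mathcal C)$, and weight one to the others. Let $\hat\Theta$ minimize the weighted sum of squares $\sum_iw_i\|Z_i-\Theta'\phi(X_i)\|^2$ over $\|\Theta'\|_{\rm HS}\le\varrho$. Predict with
$$
\hat f(x)=\Gamma\big(\Pi_{\mathcal C}\,\hat\Theta\phi(x)\big),
$$
where $\Pi_{\mathcal C}$ is the Hilbert projection. The estimator does not use $\varepsilon$. Write $\Sigma=\mathbb E[\phi(X)\otimes\phi(X)]$ and $\mathcal N(\tau)=\operatorname{tr}[\Sigma(\Sigma+\tau)^{-1}]$.

**Theorem 5.** *Let $X$ be an independent predictor. In both settings, for every $\tau>0$,*
$$
\mathbb E\,W^2\big(\hat f(X),f_*(X)\big)\le C\Big(\tau+\frac{\mathcal N(\tau)}n+\varepsilon\Big),
$$
*where $C$ depends only on the setting and on $\varrho$. Over all feature maps and laws with $\mathcal N(\tau)\le\tau^{-1/\beta}$ for all $\tau>0$, where $\beta>1$, the minimax risk is of order*
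$$
n^{-\beta/(\beta+1)}+\varepsilon,
$$
*and $\hat f$ attains it.*

The first term is the rate for real-valued responses (Caponnetto and De Vito, 2007). The dimension $d$ enters only through the constants. Once the transformation is available, the proof is a standard least squares argument.

## 4. Analytical examples

**Ellipsoids.** Let $S$ be symmetric and positive definite. The uniform law on $y+SB$ has $\psi=\log\det S$ and $g(x)=x\cdot y+\frac12x\cdot Sx$, up to a constant. Thus $\psi$ records the volume, while $g$ records position and elongation.

**An outlier in the dependence.** On the unit square, let $f(y)=1+a\cos(2\pi y_1)\cos(2\pi y_2)$ with $0<a\le1/2$. Its marginals are uniform, so no univariate transformation of the marginals separates it from the uniform density $f_0$. Theorem 3(b) shows that $\|\psi_f-\psi_{f_0}\|_{L^1}$ is of order $a$.

**Sharpness of Theorem 2.** Translating the target by $y$ moves the map by $|y|$ and, for a uniform target, changes the density by $O(|y|)$ in $L^1$. So the exponent one cannot be improved. Next take a nonzero $\zeta\in C_c^\infty(0,1)$ with small $C^1$ norm, and for $0<h<1$ put
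$$
T(x)=x+h\,\zeta(|x|/h)\,\frac{x}{|x|}.
$$
This is a Brenier map. The density $T_\#\lambda$ stays in a fixed class $\mathcal D(M,1)$ and lies at $L^1$ distance of order $h^d$ from $\lambda$, whereas $\|T-\mathrm{id}\|_{L^p}$ is of order $h^{1+d/p}$. Hence the norm on the left of Theorem 2 cannot be replaced by $L^p$ with $p>d/(d-1)$. In particular, the $L^2$ version is false for $d\ge3$.

## 5. Conclusions and discussions

The LQD transformation extends to every dimension once one piece of boundary information is added. It remains unconstrained and invertible, and it still separates shape from position. Its stability is Lipschitz, which gives guarantees for median-based detection and optimal rates for robust regression.

The results have limits. Theorems 2 to 5 require densities that are bounded above and below on their supports, and we have not tracked how the constants depend on these bounds. On a common convex support, mixing with the uniform density enforces the lower bound, as in univariate practice. The densities are treated as given, and no numerical study is included. Inversion requires solving a Monge–Ampère problem, which is practical mainly in low dimension. We do not know whether $W_1$ can be replaced by $W_2$ in setting (I).

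## Appendix A. Classical results and proof of Theorem 1

We use the following published results.

**(F1)** Brenier maps between densities exist and are unique. If $\nabla u$ pushes $\rho$ to $f$, then $\det D^2u=\rho/(f\circ\nabla u)$ holds $\rho$-a.e. Here $D^2u$ is the a.e. defined Hessian, and $\det D^2u$ is the density of the absolutely continuous part of $\mathrm{MA}(u)$ (Brenier, 1991; McCann, 1995, 1997).

**(F2)** If $\rho,f\in\mathcal D(M,R)$, the Brenier map $T=\nabla u$ is a homeomorphism from $K_\rho$ onto $K_f$, and $\mathrm{MA}(u)=\rho/(f\circ T)\,dx$. Moreover $|T(x)-T(x')|\le C|x-x'|^\alpha$ on $K_\rho$, where $\alpha\in(0,1)$ and $C$ depend only on $d,M,R$ (Caffarelli, 1992a,b; see also Jhaveri and Savin, 2022). The cited constants involve the inner radii of the supports, which are bounded below here because the supports lie in $RB$ and have volume at least $1/M$.

**(F3)** Convex functions in $C(\bar B)$ with the same Monge–Ampère measure and the same boundary values coincide. Problem (2) is solvable if $e^\psi$ is integrable and $g$ is continuous. Monge–Ampère measures converge weakly under locally uniform convergence of convex functions (Figalli, 2017, Chapter 2).

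**(F4)** If $\psi\in C^\gamma(\bar B)$ and $g\in C^3(\partial B)$, the solution of (2) belongs to $C^{2,\gamma}(\bar B)$ (Trudinger and Wang, 2008). The Brenier potential between smooth positive densities on the closures of smooth uniformly convex bodies is smooth up to the boundary (Caffarelli, 1996; Urbas, 1997).

**Proof of (a).** Let $f\in\mathcal D$. By (F2), $|Q_f(E)|=\int_Ee^{\psi_f}$ for Borel $E\subset B$. So $\int_Be^{\psi_f}=|K_f|$, and $Q_f$ pushes $e^{\psi_f}/|K_f|$ to the uniform law on $K_f$. By uniqueness, $(\psi_f,K_f)$ determines $Q_f$, and hence $f$.

Conversely, given $(\psi,K)$, the map $Q$ in the statement is a homeomorphism with $|Q(E)|=\int_Ee^\psi$. It therefore pushes $\lambda$ to the stated density $f\in\mathcal D$. Then $Q_f=Q$ and $\psi_f=\psi$.

**Proof of (b).** For $f\in\mathcal G$, (F1) gives $\mathrm{MA}(u_f)=e^{\psi_f}dx$, so injectivity follows from (F3).

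Given $(\psi,g)\in L^\infty(B)\times C_\circ(\partial B)$, let $u$ solve (2). If $N$ is a null set and $E=(\nabla u)^{-1}(N)$, then $\int_Ee^\psi=|\partial u(E)|\le|N|=0$. Hence $\nabla u_\#\lambda$ has a density $f$. By (F1), $u_f=u$ and $\psi_f=\psi$.

Finally, let $f$ be positive a.e. on a convex set $K$ and zero elsewhere, with a moment of order $p>d$. Then $u_f\in W^{1,p}(B)\subset C(\bar B)$ and $\partial u_f(B)\subset\bar K$. Almost every point is a subgradient of $u_f$ at no more than one point, so $\int_{\partial u_f(E)}f=\lambda(E)$. If $E$ is null, then $\partial u_f(E)$ is null. Thus $f\in\mathcal G$.

**Proof of (c).** Clearly $\mathcal P\subset\mathcal G$ and $\Lambda(\mathcal P)\subset\mathcal X$. For $(\psi,g)\in\mathcal X$, the solution of (2) is in $C^{2,\gamma}(\bar B)$ by (F4). Its Hessian is then positive definite, and Schauder theory gives $u\in C^{3,\gamma}(\bar B)$. The last assertion is the second part of (F4). ∎

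## Appendix B. Proof of Theorem 2

Integration by parts against averaged cofactor matrices is a standard device for Monge–Ampère equations; see Berman (2021). Truncation for $L^1$ data goes back to Stampacchia and to Boccardo and Gallouët (1989), and Step 4 is a weak form of a trace inequality of Maz'ya (2011). Le (2016) has related bounds for the Green's function of the linearized equation.

**Lemma B.1.** *Let $v,v'$ be convex $R$-Lipschitz functions on $\mathbb R^d$ such that $z=v-v'$ is bounded. Let $U$ be a bounded open set on which $\det D^2v\ge m$ and $\det D^2v'\ge m$ a.e., where $m>0$. Then*
$$
\Big(\int_U|\nabla z|\Big)^2\le\frac2m\,\Delta(v+v')(U)\int_{\mathbb R^d}z\,d\big(\mathrm{MA}(v')-\mathrm{MA}(v)\big).
$$

**Proof.** A subscript $h$ denotes mollification at scale $h$. Put $H_t=tD^2v_h+(1-t)D^2v'_h$ and $A=\int_0^1\operatorname{cof}H_t\,dt\ge0$. Cofactor matrices of Hessians are divergence free, so
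$$
\operatorname{div}(A\nabla z_h)=\det D^2v_h-\det D^2v'_h. \tag{4}
$$

Fix $\ell>0$ and put $s=R/\ell$. The map $x\mapsto sx+\nabla(tv_h+(1-t)v'_h)(x)$ is injective and sends $2\ell B$ into $3RB$. Since $\det(sI+H_t)\ge s\operatorname{tr}\operatorname{cof}H_t$, we get $\int_{2\ell B}\operatorname{tr}A\le C\ell$.

Let $\chi$ be a cutoff equal to one on $\ell B$, supported in $2\ell B$, with $|\nabla\chi|\le2/\ell$. Test (4) with $\chi^2z_h$ and absorb the cross term. This gives
$$
\int\chi^2A\nabla z_h\cdot\nabla z_h\le2\int\chi^2z_h\big(\det D^2v_h'-\det D^2v_h\big)+\frac{C\|z\|_\infty^2}{\ell}. \tag{5}
$$

Let $U'$ be open with closure in $U$. The singular part of the Hessian of a convex function is positive semidefinite, and $\det^{1/d}$ is concave and increasing. Hence $\det H_t\ge m$ on $U'$ for small $h$. For any vector $p$,
$$
|p|^2\le(\operatorname{tr}H_t)\,p\cdot H_t^{-1}p\le m^{-1}\Delta(v_h+v_h')\;p\cdot(\operatorname{cof}H_t)p\quad\text{on }U'.
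$$
Integrate in $t$ and apply the Cauchy–Schwarz inequality. For small $h$,
$$
\Big(\int_{U'}|\nabla z_h|\Big)^2\le m^{-1}\Delta(v+v')(U)\int_{U'}A\nabla z_h\cdot\nabla z_h.
$$
Take $\ell$ so large that $U\subset\ell B$, and insert (5). Let $h\to0$, using (F3). Then let $\ell\to\infty$, which is allowed because both Monge–Ampère measures are finite. Finally let $U'$ increase to $U$. ∎

We now prove the theorem. Write $\delta=\|\rho_0-\rho_1\|_{L^1}+\|f_0-f_1\|_{L^1}$ and $K_i=K_{f_i}$. Constants depend only on $d,M,R$. We identify densities with their measures.

**Step 1: reduction to nested targets.** The claim is trivial if $\delta\ge1/2$. Otherwise $f_0(K_1)\ge1-\delta$. The normalized restriction $f'$ of $f_0$ to $K_0\cap K_1$ belongs to $\mathcal D(2M,R)$, and $\|f'-f_0\|_{L^1}\le2\delta$. Compare each of $T_0$ and $T_1$ with the Brenier map from $\rho_0$ to $f'$. By the triangle inequality and symmetry, it suffices to treat the case $K_1\subset K_0$.

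Write $T_i=\nabla u_i$ and $F_i=\rho_i/(f_i\circ T_i)\ge M^{-2}$. Extend $u_i$ to $\mathbb R^d$ as the supremum of its tangent planes at points of $\Omega$. All subgradients of both extensions lie in $\bar K_0$. Put $w=u_0-u_1$, and let $\sigma$ be the restriction of the measure $\Delta(u_0+u_1)$ to $\Omega$.

**Step 2: the mass crossing a level set.** For $k\in\mathbb R$, let $E=\{x\in\Omega:w(x)<k\}$ and
$$
\Phi(k)=\int_E(F_0-F_1)=|T_0(E)|-|T_1(E)|.
$$
We claim that $T_1(E)\subset T_0(E)$. Let $x\in E$ and $y=T_1(x)$. Since $K_1\subset K_0$, we have $y=T_0(x')$ for some $x'\in\Omega$. Adding the inequalities
$$
u_0(x)\ge u_0(x')+y\cdot(x-x'),\qquad u_1(x')\ge u_1(x)+y\cdot(x'-x)
$$
gives $w(x')\le w(x)<k$. So $x'\in E$, which proves the claim.

Now $f_0\ge1/M$ on $K_0$, and $f_i(T_iE)=\rho_i(E)$. Therefore
$$
\begin{aligned}
\Phi(k)&\le M\big[f_0(T_0E)-f_0(T_1E)\big]\\
&=M\big[\rho_0(E)-\rho_1(E)+f_1(T_1E)-f_0(T_1E)\big]\le M\delta.
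\end{aligned}\tag{6}
$$

**Step 3: the gradient between two levels.** Let $v_k=\max(u_0,u_1+k)$. On $\{w\ge k\}$ we have $\partial v_k\supset\partial u_0$, and on $\{w<k\}$ we have $\partial v_k=\partial u_1$. Hence $\mathrm{MA}(v_k)=N_k\,dx+\nu_k$, where $\nu_k\ge0$ and
$$
N_k=\mathbf 1_\Omega\big(F_0\mathbf 1_{\{w\ge k\}}+F_1\mathbf 1_{\{w<k\}}\big).
$$
The total mass of $\mathrm{MA}(v_k)$ is at most $|K_0|=\int_\Omega F_0$. It follows that $\nu_k(\mathbb R^d)\le\Phi(k)$.

For $a<b$, take $v=v_a$ and $v'=v_b-(b-a)$. Their difference is
$$
z=(w-a)_+-(w-b)_+=\int_a^b\mathbf 1_{\{w\ge k\}}\,dk,\qquad0\le z\le b-a.
$$
Since $N_b-N_a=(F_1-F_0)\mathbf 1_{\Omega\cap\{a\le w<b\}}$, Fubini's theorem gives
$$
\int z(N_b-N_a)=\int_a^b\big(\Phi(k)-\Phi(b)\big)\,dk.
$$
Also $\int z\,d(\nu_b-\nu_a)\le(b-a)\Phi(b)$. By (6),
$$
\int z\,d\big(\mathrm{MA}(v')-\mathrm{MA}(v)\big)\le\int_a^b\Phi(k)\,dk\le M\delta(b-a).
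$$
On $U=\Omega\cap\{a<w<b\}$, the functions $v$ and $v'$ equal $u_0$ and $u_1+a$. With $P(a,b)=\int_U|\nabla w|$, Lemma B.1 yields
$$
P(a,b)^2\le C\delta\,(b-a)\,\sigma(\{a<w<b\}). \tag{7}
$$

**Step 4: a trace inequality.** For $y\in\Omega$, apply the divergence theorem to $T_0+T_1-(T_0+T_1)(y)$ on the convex set $\Omega\cap(y+\ell B)$, using mollification and exhaustion from inside. This set has perimeter at most $C\ell^{d-1}$, so (F2) gives
$$
\sigma(y+\ell B)\le C\ell^{d-1+\alpha}.
$$
In particular $\sigma(\Omega)\le C$. Summing over dyadic annuli, we obtain for Borel $E\subset\Omega$
$$
\int_E|x-y|^{1-d}\,d\sigma(x)\le\inf_{\ell>0}\big(C\ell^\alpha+\ell^{1-d}\sigma(E)\big)\le C\sigma(E)^\kappa,\qquad\kappa=\frac\alpha{d-1+\alpha}. \tag{8}
$$

Add a constant to $u_0$ so that $0$ is a median of $w$ for Lebesgue measure on $\Omega$. If $0\le a<b$, the function $z$ of Step 3 vanishes on at least half of $\Omega$. By Gilbarg and Trudinger (2001, Lemma 7.16),
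$$
z(x)\le C\int_\Omega|\nabla z(y)|\,|x-y|^{1-d}\,dy.
$$
Both sides are continuous, so this holds at every $x\in\Omega$. Put $S(b)=\sigma(\{w\ge b\})$. Integrate over $\{w\ge b\}$ against $\sigma$ and use (8):
$$
(b-a)S(b)\le C\,S(b)^\kappa P(a,b).
$$
Together with (7), this gives, whenever $S(b)>0$,
$$
P(a,b)\le C\delta\,\sigma(\{w>a\})\,S(b)^{\kappa-1}. \tag{9}
$$

**Step 5: summation over levels.** The inequality of arithmetic and geometric means gives $\sigma\ge c\,dx$ on $\Omega$, so $\sigma$-null sets are Lebesgue null. Let $s=\sigma(\{w>0\})$, which we may assume positive. Put $k_0=0$ and
$$
k_j=\sup\{k:S(k)\ge2^{-j}s\},\qquad j\ge1.
$$
These levels are finite and nondecreasing. Since $S$ is left continuous, $S(k_j)\ge2^{-j}s$. Also $\sigma(\{w>k_j\})\le2^{-j}s$. Thus (9) gives
$$
P(k_j,k_{j+1})\le C\delta\,(2^{-j}s)^\kappa.
$$
The set $\Omega\cap\{w>\sup_jk_j\}$ is null, and $\nabla w=0$ a.e. on each level set of $w$. Summing the geometric series gives
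$$
\int_{\Omega\cap\{w>0\}}|\nabla w|\le C\delta.
$$
Inequality (7) holds for all real $a<b$. So Steps 4 and 5 also apply to $-w$, with $b-a-z$ in place of $z$, and bound the integral over $\Omega\cap\{w<0\}$. Since $\nabla w=T_0-T_1$, the theorem follows. ∎

## Appendix C. Proofs of Theorems 3 and 4

Write $\psi,Q,K$ for the objects attached to $f$, and use tildes for those attached to $\tilde f$.

**Proof of Theorem 3(a).** The maps $Q$ and $\tilde Q$ are the Brenier maps from $e^\psi/|K|$ and $e^{\tilde\psi}/|\tilde K|$ to the uniform laws on $K$ and $\tilde K$. These four densities lie in a class determined by $d,M,R$. The $L^1$ distance between the sources, and that between the targets, are at most $C\,D(f,\tilde f)$. The same maps also push $\lambda$ to $f$ and $\tilde f$. Applying Theorem 2 in both ways gives
$$
\|Q-\tilde Q\|_{L^1(\lambda)}\le C\min\big\{D(f,\tilde f),\ \|f-\tilde f\|_{L^1}\big\}. \tag{10}
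$$
The left side is at least $W_1(f,\tilde f)$.

**Proof of Theorem 3(b).** Let $J=\int_{K\cap\tilde K}|\log f-\log\tilde f|\,\tilde f$. The bounds on the densities show that $\|f-\tilde f\|_{L^1}$ and $J+|K\triangle\tilde K|$ agree up to constant factors. The complement of $\tilde Q^{-1}(K\cap\tilde K)$ has $\lambda$-measure at most $M|K\triangle\tilde K|$. On that preimage,
$$
\psi-\tilde\psi=(\log\tilde f-\log f)\circ\tilde Q+\big(\log f\circ\tilde Q-\log f\circ Q\big).
$$
Consequently
$$
\Big|\,\|\psi-\tilde\psi\|_{L^1(\lambda)}-J\,\Big|\le L\|Q-\tilde Q\|_{L^1(\lambda)}+C|K\triangle\tilde K|.
$$
The two bounds in (10) now give the two inequalities.

**Proof of Theorem 3(c).** Take $\gamma'\in(0,\gamma)$. The map $u\mapsto(\log\det D^2u,u|_{\partial B})$ is smooth on $\{u\in C^{3,\gamma'}(\bar B):D^2u>0\}$. By Theorem 1(c), it is a bijection onto $C^{1,\gamma'}(\bar B)\times C^{3,\gamma'}(\partial B)$. Its derivative $w\mapsto(\operatorname{tr}[(D^2u)^{-1}D^2w],w|_{\partial B})$ is invertible by Schauder theory, so its inverse is continuous. Since $\mathcal X_r$ is compact in the $\gamma'$ norm, there are $a_1,a_2>0$ with
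$$
a_1I\le D^2u_f\le a_2I\qquad\text{for all }f\in\Lambda^{-1}(\mathcal X_r).
$$

Put $w=u_f-u_{\tilde f}$. As in (4), $\operatorname{div}(A\nabla w)=e^\psi-e^{\tilde\psi}$, where now $a_1^{d-1}I\le A\le a_2^{d-1}I$. Let $\xi$ be the harmonic extension of $g_f-g_{\tilde f}$. The equation and Dirichlet's principle give
$$
\|e^\psi-e^{\tilde\psi}\|_{H^{-1}}+\|\nabla\xi\|_{L^2}\le C\|\nabla w\|_{L^2}.
$$
Testing the equation with $w-\xi\in H_0^1(B)$ gives the reverse inequality, up to a constant. Moreover $e^\psi-e^{\tilde\psi}=q\,(\psi-\tilde\psi)$ with $q=\int_0^1e^{t\psi+(1-t)\tilde\psi}dt$. Both $q$ and $1/q$ are bounded in $C^1$, so multiplication by either is bounded on $H^{-1}$. Hence $\|\Lambda f-\Lambda\tilde f\|_{\mathcal H}$ is comparable to $\|Q-\tilde Q\|_{L^2(\lambda)}$.

The latter is at least $W_2(f,\tilde f)$. The converse bound is of a known type (Manole et al., 2024), and we include the argument. Choose $V,V'\sim\lambda$ so that $(Q(V),\tilde Q(V'))$ is an optimal coupling. Strong convexity and $\mathbb Eu_f(V)=\mathbb Eu_f(V')$ give
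$$
\mathbb E\big[Q(V)\cdot(V-V')\big]\ge\tfrac{a_1}2\,\mathbb E|V-V'|^2.
$$
Add the analogous inequality for $u_{\tilde f}$, with $V$ and $V'$ exchanged. The Cauchy–Schwarz inequality then yields $(\mathbb E|V-V'|^2)^{1/2}\le W_2(f,\tilde f)/a_1$. Since $\tilde Q$ is $a_2$-Lipschitz,
$$
\|Q-\tilde Q\|_{L^2(\lambda)}\le(1+a_2/a_1)\,W_2(f,\tilde f).\qquad∎
$$

**Proof of Theorem 4.** Translate $f_0$ so that $c_{f_0}=0$, at the cost of doubling $R$. We first show that every admissible $f$ satisfies
$$
C^{-1}t(f)\le\|Y_f-Y_{f_0}\|_{L^1}\le C\,t(f). \tag{11}
$$
The lower bound is Theorem 3(b), applied to the translate of $f$ whose support has centroid zero.

For the upper bound, take any translate $f'$ of $f$ whose support meets $K_{f_0}$. It lies in $\mathcal D(M,6R)$, so $D(f_0,f')\le C\|f'-f_0\|_{L^1}$. Its centroid satisfies $|c_{f'}|\le C|K_{f'}\triangle K_{f_0}|$. The perimeter of $K_{f'}$ is bounded, so $|(K_{f'}-c_{f'})\triangle K_{f'}|\le C|c_{f'}|$. Thus $\|Y_f-Y_{f_0}\|_{L^1}\le C\|f'-f_0\|_{L^1}$. Taking the infimum over $f'$ proves (11).

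At each point, at least $n/2$ of the values $Y_{f_j}$ lie at the median or beyond it, as seen from $Y_{f_0}$. At least $(1/2-\varepsilon)n$ of these have $j\in I$. Therefore, pointwise,
$$
|Y_{\rm med}-Y_{f_0}|\le\frac2{(1-2\varepsilon)n}\sum_{j\in I}|Y_{f_j}-Y_{f_0}|.
$$
Integrating and using (11) gives $\|Y_{\rm med}-Y_{f_0}\|_{L^1}\le C\eta$. The triangle inequality and (11) complete the proof. ∎

## Appendix D. Proof of Theorem 5

**Upper bound.** Operator norms are Hilbert–Schmidt norms. Put $G=\hat\Theta-\Theta$, so that $\|G\|\le2\varrho$, and let $e=\|G\Sigma^{1/2}\|$. From the uncontaminated sample, form
$$
\hat\Sigma=\frac1n\sum_i\phi(X_i)\otimes\phi(X_i),\qquad\Xi=\frac1n\sum_i\big(Z_i-\Theta\phi(X_i)\big)\otimes\phi(X_i).
$$
All retained losses are bounded, and unaltered pairs have weight one. So the weighted empirical risk and the uncontaminated empirical risk differ by at most $C\varepsilon$ on the constraint set. Minimality of $\hat\Theta$ gives
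$$
\|G\hat\Sigma^{1/2}\|^2\le2\langle\Xi,G\rangle+C\varepsilon.
$$

Let $\Sigma_\tau=\Sigma+\tau$. Then $\|G\Sigma_\tau^{1/2}\|\le e+2\varrho\sqrt\tau$, and $e^2-\|G\hat\Sigma^{1/2}\|^2=\langle G(\Sigma-\hat\Sigma),G\rangle$. Hence
$$
e^2\le C\varepsilon+V\big(e+2\varrho\sqrt\tau\big),\qquad V=2\|\Xi\Sigma_\tau^{-1/2}\|+2\varrho\|(\Sigma-\hat\Sigma)\Sigma_\tau^{-1/2}\|.
$$
Both operators in $V$ are averages of i.i.d. centered terms with second moment at most $C\,\mathbb E\|\Sigma_\tau^{-1/2}\phi(X)\|^2=C\mathcal N(\tau)$. So $\mathbb EV^2\le C\mathcal N(\tau)/n$, and
$$
\mathbb Ee^2\le C\big(\varepsilon+\tau+\mathcal N(\tau)/n\big).
$$
Since $\Theta\phi(X)\in\mathcal C$ almost surely, projection does not increase the error. Now apply (3). The choice $\tau=n^{-\beta/(\beta+1)}$ gives the stated rate.

**Lower bound.** We first find $z_0$ with $\pm z_0\in\mathcal C$ and
$$
W\big(\Gamma(hz_0),\Gamma(0)\big)\ge ch\qquad\text{for small }h>0. \tag{12}
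$$
In setting (II), any nonzero $z_0\in\mathcal X_r$ works, by Theorem 3(c).

In setting (I), take $z_0=rx_1$. Let $q_h$ be the first coordinate of the Brenier map from $\lambda$ to $\Gamma(hz_0)$. That map pushes the density $\rho_h\propto e^{hrx_1}$ on $B$ to the uniform law on $K$, so $\int q_h\rho_h=\int q_0\,d\lambda$. The first coordinates of the means of $\Gamma(hz_0)$ and $\Gamma(0)$ therefore differ by
$$
\int q_h\,(d\lambda-\rho_h\,dx)=-hr\int q_0\,x_1\,d\lambda+O(h^2),
$$
where we used $\|q_h-q_0\|_{L^1}=O(h)$ from Theorem 2. The last integral is positive, because $q_0$ is strictly increasing in $x_1$ and $B$ is symmetric. This proves (12).

Let $X$ take each of the values $1,\dots,J$ with probability $p$, and the value $0$ otherwise. Let $\phi(0)=0$, and let $\phi(1),\dots,\phi(J)$ be orthonormal. If $J\le p^{-1/\beta}$, then
$$
\mathcal N(\tau)=\frac{Jp}{p+\tau}\le J(p/\tau)^{1/\beta}\le\tau^{-1/\beta}.
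$$
For $\omega\in\{0,1\}^J$, let $Z\in\{z_0,-z_0\}$ have conditional mean $h\omega_jz_0$ given $X=j\ge1$, and conditional mean zero given $X=0$. Take $h=c_0/\sqrt J$ with $c_0$ small, so that $\|\Theta\|\le\varrho$.

First choose $p=n^{-\beta/(\beta+1)}$ and $J=\lfloor n^{1/(\beta+1)}\rfloor$, with no contamination. Changing one coordinate of $\omega$ changes the law of the sample by at most $Cnph^2\le2Cc_0^2$ in Kullback–Leibler divergence. Assouad's lemma (Tsybakov, 2009) and (12) bound the risk below by $cJph^2=c'n^{-\beta/(\beta+1)}$.

Next choose $J=1$ and $p=\varepsilon/2$. By Markov's inequality, with probability at least $1/2$ at most $\varepsilon n$ predictors equal $1$. On this event the adversary replaces all of their responses by $\Gamma(0)$, and the data then have the same law under both values of $\omega$. By (12), the risk is at least $cph^2=c'\varepsilon$. The larger of the two lower bounds has the stated order. ∎
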